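\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gd}{\nabla\Delta^{-1}}
\newcommand{\tu}{\tilde u}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\tnm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

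\begin{document}

\begin{center}
{\bf Analysis of the implicit moment particle method for the
Vlasov--Poisson system in the quasi-neutral limit}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract. } The implicit moment particle method is used to simulate
plasmas without resolving the Debye length or the plasma period. We prove
that this method, with a Fourier field solver, is stable and convergent
for the nonlinear Vlasov--Poisson system, uniformly in the Debye length.
The result holds in any dimension, on a time interval independent of the
Debye length, for data that are analytic in space and have bounded
velocities. The data may be large, may be unstable, and may carry plasma
oscillations of order one. The uniform order in time for the particle
trajectories is $1/2$, which is optimal, and it is $1$ for well-prepared
data. The proof is an energy estimate that exploits the dissipation of
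the implicit step.

\section{Introduction}

The electrons of a collisionless plasma are described, in the
electrostatic approximation, by the Vlasov--Poisson system. This system
is most often simulated by moving a large number of particles in their
own field. It contains two small scales, the Debye length and the plasma
period, which in macroscopic units are both measured by one parameter
$\eps$. When $\eps$ goes to $0$, the plasma becomes quasi-neutral: the
Poisson equation turns into a constraint on the density, and the
potential becomes the associated pressure.

Explicit particle methods have to resolve $\eps$, which is out of reach
for dense plasmas. The implicit moment method of Mason~\cite{Mason} and
Brackbill and Forslund~\cite{BF}, and the direct implicit method of
Langdon, Cohen and Friedman~\cite{LCF}, were introduced more than forty
years ago to remove this restriction. They predict the response of the
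particles to the future field, and need one linear solve per step.
Schemes of this kind were later derived as asymptotic preserving (AP)
discretizations of the quasi-neutral limit, by Crispel, Degond and
Vignal~\cite{CDV07} for fluid models and by Degond, Deluzet, Navoret, Sun
and Vignal~\cite{DDNSV} for particle methods (see also~\cite{DDD} and the
review~\cite{DD}).

The theory of these schemes is much less developed than their use.
Convergence theorems for particle methods, such as that of Cottet and
Raviart~\cite{CR}, are stated for fixed $\eps$, as is the recent result of
Badsi, Crouseilles and Han-Kwan~\cite{BCH} on multi-fluid approximations.
For small $\eps$, linear stability analyses have been carried out by
Degond, Liu and Vignal~\cite{DLV} and by Crouseilles, Dimarco and
Vignal~\cite{CDV16}. The closest work to ours is that of Blaustein,
Dimarco, Filbet and Vignal~\cite{BDFV}, who prove that a one-dimensional
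Hermite scheme is uniformly consistent in the quasi-neutral regime. Their
analysis concerns fields of size $\eps^{-\gamma}$ with $\gamma<1$, and the
critical size $\eps^{-1}$ is explored numerically. We know of no proof
that a scheme for the nonlinear Vlasov--Poisson system converges
uniformly in $\eps$. There are two obstacles. The plasma oscillations are
not damped by the equation, and the limit system is ill-posed in Sobolev
spaces for general data~\cite{HKN,Baradat}.

Here we give such a proof for a fully discrete implicit moment method. We
assume nothing on the exact or numerical solution beyond an analytic
bound on the initial data. With time step $\tau$ and velocity quadrature
error $h$, we show that the error on each particle position is at most
\[
C\bigl(\tau+h+\alpha\min(\eps,\tau/\eps)\bigr)\le C'(\sqrt\tau+h),
\]
where $\alpha$ measures the initial plasma oscillation. The only
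conditions on the discretization are independent of $\eps$.

Our approach comes from the work of Liu and Mieussens~\cite{LM} on linear
transport in the diffusion limit. They use a micro-macro splitting and an
$\eps$-weighted energy in which the singular terms cancel. They keep the
dissipation produced by the implicit step, and use it to absorb the
remaining terms, at the price of a condition relating the mesh to the
time step. We follow this plan in a problem without collisions, where the
only dissipation is numerical. To deal with ill-posedness, we work with
the multi-fluid formulation, the analytic norms and the filtered velocity
that Grenier~\cite{Grenier} used for the continuous problem. Analyticity
was used by Caflisch and Lowengrub~\cite{CL} to prove the convergence of
a particle method for another ill-posed problem, the vortex sheet. The
separate treatment of resolved and unresolved regimes in an error
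estimate goes back to Golse, Jin and Levermore~\cite{GJL}.

Section~\ref{sec:scheme} describes the model and the scheme. The
stability theorem is stated and proved in section~\ref{sec:stab}.
Section~\ref{sec:err} contains the error estimates and an example showing
that the uniform rate cannot be improved.

\section{An AP scheme for the Vlasov--Poisson system}
\label{sec:scheme}

Let $\T^d=\R^d/(2\pi\Z)^d$, with normalized Lebesgue measure, and let
$0<\eps\le1$. With a uniform ion background, the scaled system is
\begin{equation}\label{VP}
\dt f+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad
\eps^2\dv E=\rho-1,\qquad E=-\nabla\phi,
\end{equation}
where $(\rho,J,S)=\int(1,v,v\otimes v)f\,dv$. Its formal limit as
$\eps\to0$ is the same Vlasov equation with $\rho=1$ and
$\dv E=\dv\dv S$.

As in~\cite{Grenier}, we write $f$ as a superposition of streams. Let $W$
be a closed cube in some Euclidean space, let $\mu$ be a probability
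measure on $W$, and set $[g]_\mu=\int_Wg_w\,d\mu(w)$. Then
$f=[r\,\delta(v-u)]_\mu$ solves~\eqref{VP} if the densities $r_w(t,x)$
and velocities $u_w(t,x)$ satisfy
\begin{equation}\label{streams}
\dt r+\dv(ru)=0,\qquad \dt u+u\cdot\nabla u=E,\qquad
\eps^2E=\gd[r]_\mu .
\end{equation}
Here $\Delta^{-1}$ is zero on constants. An initial distribution
$f^\ini$ with velocities in a cube $W$ has this form, with $u^\ini_w=w$,
$r^\ini_w=|W|f^\ini(\cdot,w)$ and $\mu$ uniform. A finite family of cold
beams corresponds to a discrete $\mu$.

For a scalar or tensor valued function $g_w(x)$ whose Fourier
coefficients are continuous in $w$, and for $\sigma\ge0$, we set
\[
\nm{g}_\sigma=\sum_{k\in\Z^d}\ex^{\sigma|k|}\max_{w\in W}|\hat g_w(k)|,
\qquad
\nm{g}_{\sigma,\ell}=\sum_{k\in\Z^d}\ex^{\sigma|k|}
\nm{\hat g(k)}_{C^\ell(W)},
\]
where $|\cdot|$ is the Euclidean norm. We fix $\sigma_0>0$, $A\ge1$ and an
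integer $\ell\ge1$. Throughout the paper we assume that
$\rho^\ini=[r^\ini]_\mu$ has mean $1$ and that
\begin{equation}\label{hyp}
\nm{r^\ini}_{\sigma_0,\ell}+\nm{u^\ini}_{\sigma_0,\ell}
+\eps^{-1}\nm{\rho^\ini-1}_{\sigma_0}\le A .
\end{equation}
The data may depend on $\eps$. The field may be of size $1/\eps$, which is
the largest size compatible with bounded energy. Unless stated otherwise,
constants depend only on $d,W,\ell,\sigma_0$ and $A$.

\begin{proposition}\label{prop:exact}
There are constants $T_0,C>0$ such that~\eqref{streams} has a unique
analytic solution on $[0,T_0]$, and
\[
\nm{r(t)}_{\sigma_0/2,\ell}+\nm{u(t)}_{\sigma_0/2,\ell}
+\nm{\eps E(t)}_{\sigma_0/2}\le C .
\]
\end{proposition}

Apart from the regularity in $w$, this is essentially Grenier's
theorem~\cite{Grenier}. A proof in our norms is given in
appendix~\ref{app}. The exact trajectories $X_w(t,a)$ and velocities
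$V_w(t,a)$ are defined by $\dt X=V=u(t,X)$ and $X(0,a)=a$.

We now describe the scheme. It depends on a time step $\tau$, two integers
$K$ and $M$, and a finitely supported probability measure $\nu$ on $W$.
We write $t_n=n\tau$ and $[g]=[g]_\nu$. The quadrature error is
\[
h=\sup\bigl\{|[g]_\mu-[g]|:\ \nm{g}_{C^\ell(W)}\le1\bigr\},
\]
so that $\nm{[g]_\mu-[g]}_\sigma\le Ch\nm{g}_{\sigma,\ell}$. If $\mu$ is
uniform, a composite Gauss rule of mesh $\Delta v$ gives
$h=O(\Delta v^\ell)$. For finitely many beams we can take $\nu=\mu$ and
$h=0$. We set
\[
r^0=r^\ini+\rho^\ini-[r^\ini],\qquad u^0=u^\ini .
\]
This correction of size $h$ is a ``quiet start'': it ensures that
$[r^0]=\rho^\ini$. The sign of $r^0$ plays no role below.

There is one particle for each $w$ in the support of $\nu$ and each point
$a$ of the lattice $\T^d_M=(2\pi M^{-1}\Z)^d/(2\pi\Z)^d$. It starts from
$X^0_w(a)=a$ with velocity $V^0_w(a)=u^0_w(a)$. The particle moments are
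the measures
\[
(\rho^n_M,J^n_M,S^n_M)=M^{-d}\sum_{a\in\T^d_M}
\Bigl[r^0(a)\,\bigl(1,V^n(a),V^n(a)\otimes V^n(a)\bigr)\,
\delta(x-X^n(a))\Bigr].
\]
The field $E^{n+1}$ is the gradient of a trigonometric polynomial with
modes $|k|\le K$. It is determined by requiring that
\begin{subequations}\label{scheme}
\begin{equation}\label{field}
\dv\bigl((\eps^2+\tau^2\rho_M^n)E^{n+1}\bigr)
=\rho_M^n-1-\tau\dv J_M^n+\tau^2\dv\dv S_M^n
\end{equation}
holds on the modes $0<|k|\le K$. The particles are then moved by
\begin{equation}\label{push}
V^{n+1}=V^n+\tau E^{n+1}(X^n),\qquad X^{n+1}=X^n+\tau V^{n+1}.
\end{equation}
\end{subequations}
Relation~\eqref{field} is the Poisson equation for the predicted density
$\rho^n_M-\tau\dv(J^n_M+\tau\rho^n_ME^{n+1}-\tau\dv S^n_M)$. It does not
degenerate at $\eps=0$, where it is a discretization of
$\dv E=\dv\dv S$ that corrects the defect of neutrality. This is the
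first order implicit moment discretization, see~\cite{Mason,DDNSV}. The
field is represented in Fourier space, as in~\cite{MMBP}.

The push~\eqref{push} makes sense for all $(a,w)\in\T^d\times W$, the
additional particles being passive tracers. As long as the maps $X^n_w$
are diffeomorphisms, we can define numerical streams: $r^n_w$ is the
density of the image of $r^0_w\,da$ under $X^n_w$, and $u_w^n$ is given by
$V^n_w=u^n_w\circ X^n_w$. Set
\[
\tu^n=u^n+\tau E^{n+1},\qquad \Phi=\mathrm{id}+\tau\tu^n,
\]
and let $\cT g$ be the density of the image of $g\,dx$ under $\Phi$. Then
\begin{equation}\label{numstreams}
r^{n+1}=\cT r^n,\qquad u^{n+1}=\tu^n\circ\Phi^{-1},\qquad
r^{n+1}u^{n+1}=\cT(r^n\tu^n).
\end{equation}
The moments of the streams are
$(\rho^n,J^n,S^n)=[r^n(1,u^n,u^n\otimes u^n)]$, and $\rho^n$ has mean $1$.

\section{Uniform stability}
\label{sec:stab}

Let $\Pi$ be the projection on the modes $|k|\le K$, let $Q=\gd\dv$ be the
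projection on gradients, and let $Q_K=\Pi Q$. We set
\[
\eta=\sqrt{\eps^2+\tau^2},\qquad s=\tau/\eta,\qquad c=\eps/\eta .
\]
The macroscopic unknown $\zeta^n=(z^n,U^n)$ and the microscopic velocity
$p^n$ are
\[
z^n=\eta^{-1}\Pi\gd\rho^n,\qquad U^n=Q_KJ^n,\qquad p^n=u^n-U^n .
\]
We measure $\zeta$ with
\[
|(z,U)|_s^2=(1+s^2)|z|^2+|U|^2,\qquad
\tnm{\zeta}_\sigma=\sum_k\ex^{\sigma|k|}|\hat\zeta(k)|_s .
\]

\begin{theo}\label{theo:stab}
There are constants $T\in(0,1]$, $B$ and $C$ with the following property.
If $\tau\le T$ and
\begin{equation}\label{CFL}
K^2\tau\ge1,\qquad M\ge16K,
\end{equation}
then scheme~\eqref{scheme} and its streams are well defined for
$t_n\le T$. Moreover, there are radii
$\sigma_0\ge\sigma_1\ge\dots\ge\sigma_0/2$ such that
\[
N^n=\tnm{\zeta^n}_{\sigma_n}\quad\text{and}\quad
\cE^n=\nm{r^n}_{\sigma_n}+\nm{p^n}_{\sigma_n}+N^n
\]
satisfy
\begin{equation}\label{energy}
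\cE^n+\frac{s^2}4\sum_{m<n}N^m\le\cE^0+Cn\tau^3\le B .
\end{equation}
We also have $\nm{\eta E^n}_{\sigma_n}\le C$ for $n\ge1$.
\end{theo}

With $\Delta x=1/K$, the first condition in~\eqref{CFL} reads
$\Delta x^2\le\tau$. It holds on fine meshes at any fixed Courant number,
and there is no upper bound on this number. The second condition asks for
a fixed number of particles per wavelength in each stream.

\begin{remark}
No Penrose stability condition is imposed, so two-stream configurations
are allowed. Near such data, perturbations that are polynomially small in
$\eps$ in Sobolev norms can grow to order one in a time that vanishes
with $\eps$~\cite{HKH}. This is the reason for working with analytic
data and a time $T$ that depends on their size.
\end{remark}

The tools for the proof are collected in section~\ref{sub:lemmas}, and
inequality~\eqref{energy} is derived in section~\ref{sub:energy}.

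\subsection{Notations and useful lemmas}
\label{sub:lemmas}

The norm $\nm{\cdot}_\sigma$ is submultiplicative, and it bounds the
supremum on the complex strip $|\mathrm{Im}\,x|\le\sigma$. It is not
increased by $\Pi$, $Q$, $\gd$ or $[\,\cdot\,]$, and
\begin{equation}\label{cauchy}
\nm{\nabla g}_{\sigma'}\le\frac{\nm{g}_\sigma}{\sigma-\sigma'}
\qquad(0\le\sigma'<\sigma).
\end{equation}
By~\eqref{CFL}, for all fixed $j$ and $\gamma>0$,
\begin{equation}\label{spectral}
K^j\ex^{-\gamma K}\le C_{j,\gamma}K^{-6}\le C_{j,\gamma}\tau^3 .
\end{equation}
For $0<\lambda\le\sigma$, the gain obtained by reducing the radius is the
seminorm
\[
\Gamma_{\sigma,\lambda}(g)=\nm{g}_\sigma-\nm{g}_{\sigma-\lambda}
=\sum_k\ex^{\sigma|k|}(1-\ex^{-\lambda|k|})\max_w|\hat g_w(k)| .
\]
We write $\Gamma(g)$ when $\sigma$ and $\lambda$ are clear, and $|\nabla|$
for the multiplier $|k|$.

\begin{lemma}\label{lem:gain}
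We have
\begin{itemize}
\item[(i)] $\Gamma(fg)\le\Gamma(f)\nm{g}_\sigma+\nm{f}_\sigma\Gamma(g)$;
\item[(ii)] $\frac{\lambda^j}{j!}\nm{|\nabla|^jg}_{\sigma-\lambda}
\le\Gamma(g)$ for $j\ge1$;
\item[(iii)] $\nm{\Pi(f\,(I-\Pi)g)}_{\sigma-\lambda}
\le(\lambda K)^{-1}\nm{f}_0\,\Gamma(g)$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) follows from
$1-\ex^{-\lambda|k+l|}\le(1-\ex^{-\lambda|k|})+(1-\ex^{-\lambda|l|})$, and
(ii) from $x^j/j!\le\ex^x-1$. In (iii), the output mode $k$ and the mode
$l$ of $g$ satisfy $|k|\le K<|l|$. The left-hand side is therefore at most
$\nm{f}_0\nm{(I-\Pi)g}_{\sigma-\lambda}\le
K^{-1}\nm{f}_0\nm{|\nabla|g}_{\sigma-\lambda}$, and we use (ii).
\end{proof}

\begin{lemma}[Free flight]\label{lem:flight}
Let $u$ be a real vector field, and let $\nm{u}_\sigma\le b$ and
$\nm{g}_\sigma\le b$ with $b\ge1$. Let $\Lambda\ge8b$ and
$\Lambda\tau\le\lambda\le\sigma$. Then $\Phi=\mathrm{id}+\tau u$ is a
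diffeomorphism of $\T^d$ for each $w$. If $\cT$ is the associated
operator, then the $\nm{\cdot}_{\sigma-\lambda}$ norms of
\begin{equation}\label{three}
\cT g-g,\qquad \tau^{-1}\gd\bigl(\cT g-g+\tau\dv(gu)\bigr),\qquad
u\circ\Phi^{-1}-u
\end{equation}
are at most $C_b\Lambda^{-1}(\Gamma(g)+\Gamma(u))$. Moreover,
\begin{equation}\label{taylor}
\nm{\cT g-g+\tau\dv(gu)}_{\sigma-\lambda}
+\nm{u\circ\Phi^{-1}-u+\tau u\cdot\nabla u}_{\sigma-\lambda}
\le C_b\,\tau^2/\lambda^2 .
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{cauchy}, $\tau|\nabla u|\le\tau b/\lambda\le1/8$, so $\Phi$ is a
diffeomorphism. Expanding the exponential in
$\widehat{\cT g}(k)=\int g\,\ex^{-ik\cdot(x+\tau u)}dx$ gives
\[
\cT g=\sum_{j\ge0}\cT_jg,\qquad
\widehat{\cT_jg}(k)=\frac{(-i\tau)^j}{j!}\,
k^{\otimes j}:\widehat{g\,u^{\otimes j}}(k),
\]
with $\cT_0g=g$ and $\cT_1g=-\tau\dv(gu)$. By lemma~\ref{lem:gain}(ii),
\begin{align*}
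\nm{\cT_jg}_{\sigma-\lambda}
&\le(\tau/\lambda)^j\,\Gamma(gu^{\otimes j}) &&(j\ge1),\\
\tau^{-1}\nm{\gd\cT_jg}_{\sigma-\lambda}
&\le(\tau/\lambda)^{j-1}\Gamma(gu^{\otimes j}) &&(j\ge2).
\end{align*}
Lemma~\ref{lem:gain}(i) gives
$\Gamma(gu^{\otimes j})\le b^j(\Gamma(g)+j\Gamma(u))$. Since
$\tau/\lambda\le1/\Lambda\le1/(8b)$, summing over $j$ proves the first two
bounds in~\eqref{three}. Using $\Gamma(gu^{\otimes j})\le b^{j+1}$
instead, we get the first bound in~\eqref{taylor}.

For $g=1$ we find $\nm{\cT1-1}_{\sigma-\lambda}\le\sum_{j\ge1}8^{-j}<1/2$,
hence $\nm{1/\cT1}_{\sigma-\lambda}\le2$. Since
$\cT u=(u\circ\Phi^{-1})\,\cT1$, we have
\[
u\circ\Phi^{-1}-u=\frac{(\cT u-u)-u(\cT1-1)}{\cT1},
\]
which gives the third bound in~\eqref{three}. The numerator is
$-\tau u\cdot\nabla u+O(\tau^2/\lambda^2)$ and the denominator is
$1+O(\tau/\lambda)$. This completes the proof of~\eqref{taylor}.
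\end{proof}

\begin{lemma}[Particles and streams]\label{lem:alias}
Assume that the streams are defined up to step $n$, with
$\nm{u^n}_{\sigma_0/2}\le b$ and
$\tau\sum_{m<n}\nm{\tu^m}_{\sigma_0/2}\le\sigma_0/4$. If $M\ge16K$, the
Fourier coefficients of $\rho_M^n-\rho^n$, $J^n_M-J^n$ and $S_M^n-S^n$
with $|k|\le2K$ are bounded by $C_b\,\ex^{-3\sigma_0K}$.
\end{lemma}
\begin{proof}
We have $X^{m+1}=X^m+\tau\tu^m(X^m)$. By induction, $X^n_w$ extends
holomorphically to $|\mathrm{Im}\,a|<\sigma_0/4$, where
$|\mathrm{Im}\,X^n_w|<\sigma_0/2$. The periodic function
\[
\psi_w(a)=r^0_w(a)\,(1,u_w^n,u_w^n\otimes u_w^n)(X_w^n(a))\,
\ex^{-ik\cdot X^n_w(a)}
\]
is therefore holomorphic in this strip and bounded by
$C_b\ex^{\sigma_0K}$. The coefficient to be estimated is the average over
$w$ of
\[
M^{-d}\sum_{a\in\T^d_M}\psi_w(a)-\int\psi_w\,da
=\sum_{l\in\Z^d\setminus\{0\}}\hat\psi_w(Ml).
\]
Since $|\hat\psi_w(Ml)|\le C_b\ex^{\sigma_0K-\sigma_0M|l|/4}$, the result
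follows.
\end{proof}

The next lemma concerns the stiff linear part of one time step.

\begin{lemma}[Dissipation of the implicit step]\label{lem:osc}
Let
\[
\cA(z,U)=\bigl(c^2(z-sU),\ U+s(z-sU)\bigr),\qquad z,U\in\mathbb{C}^d .
\]
Then $|\cA\zeta|_s\le(1-s^2/4)|\zeta|_s$ and
$|(I-\cA)^{-1}\zeta|\le2|\zeta|/s$.
\end{lemma}
\begin{proof}
Put $e=z-sU$. When we expand $|z|^2=|e+sU|^2$ and $|U+se|^2$, the cross
terms are the same, so that
$|z|^2+|U|^2-|U+se|^2=c^2|e|^2+s^2|U|^2$. Since $(1+s^2)c^2=1-s^4$, this
gives
\[
|\zeta|_s^2-|\cA\zeta|_s^2=s^2(|z|^2+|U|^2)+c^2s^4|e|^2
\ge\frac{s^2}2|\zeta|_s^2 .
\]
Finally,
$I-\cA=s\left(\begin{smallmatrix}s&c^2\\-1&s\end{smallmatrix}\right)$, and
the last matrix has determinant $1$ and entries bounded by $1$.
\end{proof}

\subsection{Energy estimates}
\label{sub:energy}

By~\eqref{hyp}, $\nm{r^0}_{\sigma_0}\le3A$, $\nm{z^0}_{\sigma_0}\le A$ and
$\nm{U^0}_{\sigma_0}\le3A^2$. Hence $\cE^0\le B-1$ with $B=1+6A+6A^2$. We
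let the radius decrease at a rate that depends on the amplitude of the
oscillation:
\begin{equation}\label{radii}
\lambda_n=\Lambda\Bigl(\tau+\frac{sN^n}{K}\Bigr),\qquad
\sigma_{n+1}=\sigma_n-2\lambda_n .
\end{equation}
We shall choose first $\Lambda\ge4B$ large, and then $T$ small. The
constants $C$ below depend on neither choice.

We argue by induction. Assume that $t_{n+1}\le T$, that the conclusions
of the theorem hold up to step $n$, and that
\begin{equation}\label{indu}
\tau\nm{\tu^m}_{\sigma_0/2}\le\lambda_m\qquad(m<n).
\end{equation}
The induction step has four parts.

\bigskip
\noindent{\it Step 1.}\\
We first use the dissipation to control the radius. By~\eqref{energy},
\[
\sum_{m\le n}N^m\le\min\Bigl(\frac{BT}\tau,\frac{5B}{s^2}\Bigr)
\le\frac{3B}s\sqrt{\frac T\tau}.
\]
Since $K\sqrt\tau\ge1$, we obtain
\[
\sum_{m\le n}\lambda_m\le\Lambda\bigl(T+3B\sqrt T\bigr)\le\sigma_0/4
\]
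for $T$ small. Thus $\sigma_{n+1}\ge\sigma_0/2$. In view of~\eqref{indu},
lemma~\ref{lem:alias} applies at step $n$ with $b=B$.

From now on we drop the index $n$. The total gain is
\[
\Gamma=\Gamma(r)+\Gamma(p)+\tnm{\zeta}_\sigma-\tnm{\zeta}_{\sigma-\lambda}
\le B .
\]
By lemma~\ref{lem:gain}(i), each of $z,U,u,\rho,S$ has norm
$\nm{\cdot}_\sigma$ at most $C$ and gain at most $C\Gamma$.

\bigskip
\noindent{\it Step 2.}\\
We now solve the field equation. Let $e=\eta E^{n+1}$. Since
$\rho-1=\eta\dv z+(I-\Pi)\rho$, we have
\begin{equation}\label{defB}
\cB e:=sQ_K\bigl((\rho-1)e\bigr)
=Q_K\bigl(\tau e\dv z+se\,(I-\Pi)\rho\bigr).
\end{equation}
Applying $\eta^{-1}\Pi\gd$ to~\eqref{field} gives the equivalent equation
\begin{equation}\label{eqe}
e+s\cB e+s^2Q_K\bigl((\rho_M-\rho)e\bigr)=z-sU+s\tau Q_K\dv S+\omega,
\end{equation}
where
\[
\omega=\eta^{-1}\Pi\gd(\rho_M-\rho)-sQ_K(J_M-J)+s\tau Q_K\dv(S_M-S).
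\]
Lemma~\ref{lem:alias}, the bound $\eta^{-1}\le K^2$ and~\eqref{spectral}
give $\nm{\omega}_{\sigma_0}\le C\tau^3$. The third term on the left
of~\eqref{eqe} involves only the modes $|k|\le2K$ of $\rho_M-\rho$. As an
operator on $e$, it therefore has norm at most
$CK^d\ex^{-\sigma_0K}\le C\tau^3$ at every radius up to $\sigma_0$.

By lemma~\ref{lem:gain}(ii) and $\lambda\ge\Lambda\tau$,
\[
\tau\nm{\dv z}_{\sigma-\lambda}\le\Gamma/\Lambda\le1/4,\qquad
\tau\nm{\dv S}_{\sigma-\lambda}\le C\Gamma/\Lambda .
\]
We also have $\nm{(I-\Pi)\rho}_0\le B\ex^{-\sigma_0K/2}\le C\tau^3$. For
$T$ small, the operator on the left of~\eqref{eqe} is thus within $1/2$
of the identity for the norm $\nm{\cdot}_0$. Hence $e$ exists and is
unique. Since $\nm{\dv S}_0\le C$, it satisfies
\[
\nm{e}_0\le C(N+\tau).
\]
Definition~\eqref{radii} was made so that $s(N+\tau)\le\lambda K/\Lambda$.
Therefore~\eqref{defB} and lemma~\ref{lem:gain}(iii) yield
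\[
\nm{\cB e}_{\sigma-\lambda}
\le\frac\Gamma\Lambda\nm{e}_{\sigma-\lambda}
+\frac{s\nm{e}_0}{\lambda K}\Gamma(\rho)
\le\frac\Gamma\Lambda\bigl(\nm{e}_{\sigma-\lambda}+C\bigr).
\]
Inserting this in~\eqref{eqe}, we get
$\nm{e}_{\sigma-\lambda}\le\frac12\nm{e}_{\sigma-\lambda}+C$. This norm is
finite because $e$ is a trigonometric polynomial. We conclude that
\begin{equation}\label{este}
\nm{e}_{\sigma-\lambda}\le C,\qquad
\nm{\cB e}_{\sigma-\lambda}+\nm{e-(z-sU)}_{\sigma-\lambda}
\le C\Bigl(\frac\Gamma\Lambda+\tau^3\Bigr).
\end{equation}

\bigskip
\noindent{\it Step 3.}\\
Next we move the particles, with velocity $\tu=u+se$. By~\eqref{este},
the functions $r$, $\tu$ and $r\tu$ are bounded at radius
$\sigma-\lambda$ by a constant $b\ge1$ independent of $\Lambda$. We
require $\Lambda\ge8b$, which gives~\eqref{indu} for $m=n$.

The gain $\Gamma'=\Gamma_{\sigma-\lambda,\lambda}$ satisfies
$\Gamma'(g)\le\min(\Gamma(g),\nm{g}_{\sigma-\lambda})$. Writing
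$\tu=u+s(z-sU)+s(e-z+sU)$ and using~\eqref{este}, we find
\[
\Gamma'(r)+\Gamma'(\tu)+\Gamma'(r\tu)\le C(\Gamma+\tau^3).
\]
Let $\simeq$ denote equality up to a term bounded by
$C(\Gamma/\Lambda+\tau^3)$ at radius $\sigma-2\lambda$. We apply
lemma~\ref{lem:flight}, at radius $\sigma-\lambda$ and with velocity
$\tu$, to $g=r$ and to the components of $r\tu$. It shows that the
streams~\eqref{numstreams} are defined at step $n+1$, and that
\[
r^{n+1}\simeq r,\quad u^{n+1}\simeq u+se,\quad
U^{n+1}\simeq Q_K[r\tu],\quad z^{n+1}\simeq z-sQ_K[r\tu].
\]
The last relation uses the second bound in~\eqref{three} and
$\eta^{-1}\le\tau^{-1}$. Moreover,
\begin{equation}\label{current}
Q_K[r\tu]=U+se+\cB e .
\end{equation}
By~\eqref{este}, $U^{n+1}\simeq U+se$, so the stiff increment $se$
cancels in $p^{n+1}=u^{n+1}-U^{n+1}$. Using also $e\simeq z-sU$, we arrive
at
\begin{equation}\label{onestep}
r^{n+1}\simeq r,\qquad p^{n+1}\simeq p,\qquad\zeta^{n+1}\simeq\cA\zeta .
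\end{equation}

\bigskip
\noindent{\it Step 4.}\\
We combine~\eqref{onestep}, lemma~\ref{lem:osc} and the inequality
$\tnm{\zeta}_{\sigma-\lambda}\ge N-\Gamma$:
\begin{align*}
\cE^{n+1}&\le\nm{r}_{\sigma-\lambda}+\nm{p}_{\sigma-\lambda}
+\Bigl(1-\frac{s^2}4\Bigr)\tnm{\zeta}_{\sigma-\lambda}
+C\Bigl(\frac\Gamma\Lambda+\tau^3\Bigr)\\
&\le\cE^n-\frac{s^2}4N^n-\Bigl(\frac34-\frac C\Lambda\Bigr)\Gamma+C\tau^3 .
\end{align*}
We take $\Lambda\ge4C/3$, and then $T$ so small that $CT^3\le1$ and the
earlier requirements hold. This proves~\eqref{energy} at step $n+1$. The
bound on $\eta E^{n+1}$ is contained in~\eqref{este}, and
theorem~\ref{theo:stab} is proved.

\section{Error estimates}
\label{sec:err}

For the exact solution we set $z=\eps E$, $U=QJ$, $\zeta=(z,U)$ and
$p=u-U$. The size of the initial oscillation is measured by
\[
\alpha=\eps+\nm{\eps E(0)}_{\sigma_0}+\nm{QJ(0)}_{\sigma_0},
\]
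which is bounded by~\eqref{hyp}. We say that the data are well prepared
if $\alpha=O(\eps)$. The filtered velocities of a particle are
$P(t)=V(t)-U(t,X(t))$ and $P^n=V^n-U^n(X^n)$. By lemma~\ref{lem:alias},
$U^n$ differs by $O(\tau^3)$ from the computable field $Q_KJ_M^n$.

\begin{theo}\label{theo:err}
There are constants $T,C>0$, independent of $\eps,\tau,K,M,\mu$ and
$\nu$, such that if $\tau\le T$ and~\eqref{CFL} holds, then for every
particle and every $t_n\le T$,
\begin{align}
|X^n-X(t_n)|+|P^n-P(t_n)|
&\le C\Bigl(\tau+h+\alpha\min\bigl(\eps,\tfrac\tau\eps\bigr)\Bigr),
\label{errX}\\
|V^n-V(t_n)|
&\le C\Bigl(\tau+h+\alpha\min\bigl(1,\tfrac\tau{\eps^2}\bigr)\Bigr).
\label{errV}
\end{align}
\end{theo}

For all data and all $\eps$, the right-hand side of~\eqref{errX} is
$O(\sqrt\tau+h)$. It is $O(\tau+h)$ if $\eps\le\tau$, and also for all
$\eps$ if the data are well prepared. In the latter case the unfiltered
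velocities converge uniformly too, with error $O(\sqrt\tau+h)$. Thus the
scheme damps an oscillation that it cannot follow, but this does not
spoil the slow motion, even when the oscillation is of order one.

In section~\ref{sub:trunc} we put the equation and the scheme in a common
form. The theorem is proved in section~\ref{sub:conv}, and its optimality
is discussed in section~\ref{sub:sharp}.

We use the following convention. For a function of $(x,w)$, the notation
$O(\kappa)$ means a bound $C\kappa$ in a norm $\nm{\cdot}_\sigma$,
uniformly in time, where $\sigma$ is a fixed positive fraction of
$\sigma_0$. This radius and the time $T$ are reduced a finite number of
times. By~\eqref{cauchy}, such bounds can be differentiated in $x$.
By~\eqref{spectral}, $g=O(1)$ implies $(I-\Pi)g=O(\tau^3)$.

\subsection{Truncation error}
\label{sub:trunc}

Let $Y=(r,p,z,U)$ and $u=p+U$. We define $\cJ Y=(0,0,-U,z)$ and
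\begin{align*}
G_\mu(Y)&=Q\bigl(z\dv z-\dv[r\,u\otimes u]_\mu\bigr),\\
H_\mu(Y)&=\bigl(-\dv(ru),\ -u\cdot\nabla u-G_\mu(Y),\ 0,\ G_\mu(Y)\bigr),
\end{align*}
and similarly $G_\nu$ and $H_\nu$. The relations $\dt\rho=-\dv J$,
$\dt J=\rho E-\dv S$ and $\rho=1+\eps\dv z$ show that the exact solution
satisfies
\begin{equation}\label{Yexact}
\dt Y=\eps^{-1}\cJ Y+H_\mu(Y).
\end{equation}
By proposition~\ref{prop:exact}, $Y(t)=O(1)$ and
$H_\mu(Y(t))=H_\nu(Y(t))+O(h)$. By theorem~\ref{theo:stab}, $Y^n=O(1)$ and
$e^n:=\eta E^{n+1}=O(1)$. We extend $\cA$ by the identity on $(r,p)$, and
we also write $\cJ$ for its restriction to $\zeta$.

\begin{lemma}\label{lem:trunc}
Let $D^n=\gd\rho^n$. With $\tu^n=u^n+se^n$, we have
\begin{align}
r^{n+1}&=r^n-\tau\dv(r^n\tu^n)+O(\tau^2),\label{tr}\\
u^{n+1}&=\tu^n-\tau\,\tu^n\cdot\nabla\tu^n+O(\tau^2),\label{tu}\\
D^{n+1}&=D^n-\tau(U^n+se^n)+O(\tau^2),\label{tD}\\
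Y^{n+1}&=\cA Y^n+\tau H_\nu(Y^n)+O(s\tau).\label{tY}
\end{align}
\end{lemma}
\begin{proof}
We drop the index $n$, and note that $\tau\le\sqrt2\,s$. Relations
\eqref{tr} and~\eqref{tu} are~\eqref{taylor} with a fixed $\lambda$. From
\eqref{defB} and~\eqref{eqe},
\[
\cB e=\tau Q(e\dv z)+O(\tau^3),\qquad e=z-sU+O(s\tau).
\]
Averaging~\eqref{tr} and using~\eqref{current} gives~\eqref{tD}. Applying
$\eta^{-1}\Pi$ to~\eqref{tD}, we get
\[
z^{n+1}=z-s(U+se)+O(s\tau).
\]
Next, \eqref{taylor} for $g=r\tu$ and~\eqref{current} give
\[
U^{n+1}=U+se+\tau Q\bigl(e\dv z-\dv[r\,\tu\otimes\tu]\bigr)+O(\tau^2).
\]
We subtract this from~\eqref{tu} to obtain $p^{n+1}$. In the terms that
carry a factor $\tau$ we substitute $e=z+O(s)$ and $\tu=u+O(s)$. In the
other terms we substitute $e=z-sU+O(s\tau)$. The result is~\eqref{tY}.
\end{proof}

The nonlinear terms met in this section are polynomials with one space
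derivative in each monomial. By~\eqref{cauchy}, such a term $F$ satisfies
\begin{equation}\label{lip}
\nm{F(Y)-F(Y')}_{\sigma'}\le\frac{C}{\sigma-\sigma'}\nm{Y-Y'}_\sigma
\qquad(0\le\sigma'<\sigma\le\bar\sigma)
\end{equation}
when its arguments are bounded at radius $\bar\sigma$. The corresponding
Gronwall lemma follows from the weighted norm argument of the
Cauchy--Kovalevskaya theory~\cite{Nishida,Caflisch}.

\begin{lemma}\label{lem:gron}
Let $g(t)$ be bounded on $[0,T]$ for the norm $\nm{\cdot}_{\bar\sigma}$,
and let
\[
\nm{g(t)}_{\sigma'}\le\kappa+\frac L{\sigma-\sigma'}
\int_0^t\nm{g(t')}_\sigma\,dt'
\qquad(0\le\sigma'<\sigma\le\bar\sigma).
\]
If $48LT\le\bar\sigma$, then $\nm{g(t)}_{\bar\sigma/2}\le4\kappa$. The
same holds for a sequence $g^n$, with $\tau\sum_{m<n}$ in place of the
integral.
\end{lemma}
\begin{proof}
Let $\beta(\sigma,t)=\bar\sigma-\sigma-12Lt$, and let $R$ be the supremum
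of $\beta^{1/2}\nm{g(t)}_\sigma$ on the set where $\beta>0$. A sequence is
identified with a step function. Since the hypothesis involves a single
radius under the integral, we first pass to a form in which the radius
may depend on $t'$.

Set $I_\sigma(t)=\int_0^t\nm{g}_\sigma\,dt'$. For $\beta(\sigma,t)>0$ we
have $I_\sigma(t)\le R\,\bar\sigma^{1/2}/(6L)$, so the quantity
\[
R'=\sup_{\beta(\sigma,t)>0}\beta(\sigma,t)^{1/2}I_\sigma(t)
\]
is finite. At time $t'\le t$, apply the hypothesis to the pair of radii
$\sigma$ and $\sigma+\beta(\sigma,t')/2$. This gives
\begin{equation}\label{gronaux}
\nm{g(t')}_\sigma\le\kappa+2^{3/2}LR'\beta(\sigma,t')^{-3/2}.
\end{equation}
Integrating in $t'$, we obtain
$I_\sigma(t)\le\kappa T+\frac{2^{5/2}}{12}R'\beta(\sigma,t)^{-1/2}$. Hence
$R'\le\kappa T\bar\sigma^{1/2}+R'/2$, that is
$R'\le2\kappa T\bar\sigma^{1/2}$. For $\sigma=\bar\sigma/2$ we have
$\beta\ge\bar\sigma/4$ on $[0,T]$, and~\eqref{gronaux} yields
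$\nm{g}_{\bar\sigma/2}\le\kappa(1+2^{11/2}LT/\bar\sigma)\le4\kappa$.
\end{proof}

\subsection{Analysis of the convergence error}
\label{sub:conv}

We set
\[
\theta=\min(1,\tau/\eps^2),\qquad
\kappa_1=\tau+h+\alpha\theta,\qquad\kappa_0=\tau+h+\eps\alpha\theta .
\]
Thus $\eps\kappa_1\le\kappa_0\le\kappa_1$, and the right-hand sides
of~\eqref{errX} and~\eqref{errV} are $C\kappa_0$ and $C\kappa_1$.

\bigskip
\noindent{\it Step 1.}\\
We show that the oscillations keep their initial size:
\begin{equation}\label{amp}
\zeta(t)=O(\alpha),\qquad\zeta^n=O(\alpha+\tau+h).
\end{equation}
Write $G_\nu(Y^m)=G_0^m+G_1^m$, with
$G_0^m=-Q\dv[r^mp^m\otimes p^m]$ the value of $G_\nu$ at $\zeta=0$.
By~\eqref{lip},
$\nm{G_1^m}_{\sigma'}\le C\nm{\zeta^m}_\sigma/(\sigma-\sigma')$.
By~\eqref{tY}, the increments of $r^m$ and $p^m$, and hence those of
$G_0^m$, are $O(\tau)$. The same relation gives
\[
\zeta^n=\cA^n\zeta^0+\sum_{m<n}\cA^{n-1-m}
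\bigl(\tau(0,G_0^m)+\tau(0,G_1^m)+O(s\tau)\bigr),
\]
with $\zeta^0=O(\alpha+h)$. By lemma~\ref{lem:osc}, the remainders
contribute at most $Cs\tau\sum_{j\ge0}(1-s^2/4)^j=4C\eta$. For the terms
in $G_0$, we write $\cA^j=(I-\cA)^{-1}(\cA^j-\cA^{j+1})$ and sum by parts.
They contribute $O(\tau/s)=O(\eta)$. Since $\eta\le\alpha+\tau$,
lemma~\ref{lem:gron} gives the bound on $\zeta^n$.

For $\zeta(t)$ we use the Duhamel formula for~\eqref{Yexact}, with the
same splitting of $G_\mu$. The group $\ex^{t\cJ/\eps}$ consists of
rotations, and $\dt G_0=O(1)$. One integration by parts shows that $G_0$
contributes $O(\eps)$, and lemma~\ref{lem:gron} applies again.

\bigskip
\noindent{\it Step 2.}\\
Suppose that $\tau\le\eps^2$. Since $\dt Y=O(1/\eps)$, the Duhamel formula
over one step gives
\[
Y(t_{n+1})=\ex^{\tau\cJ/\eps}Y(t_n)+\tau H_\nu(Y(t_n))
+O(\tau^2/\eps+\tau h).
\]
The matrices $\cA$ and $\ex^{\tau\cJ/\eps}$ coincide on $(r,p)$. On
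$\zeta$, both are equal to $I+\tau\cJ/\eps+O(\tau^2/\eps^2)$.
By~\eqref{amp}, we may replace one by the other up to
$O(\tau\alpha\theta)$. Moreover $s\le\tau/\eps\le\alpha\theta$, because
$\alpha\ge\eps$. Subtracting from~\eqref{tY}, we find that
$Z^n=Y^n-Y(t_n)$ satisfies
\[
Z^{n+1}=\cA Z^n+\tau\bigl(H_\nu(Y^n)-H_\nu(Y(t_n))\bigr)+O(\tau\kappa_1).
\]
Initially $z^0=c\,\Pi z(0)$ with $1-c\le s^2$, and the other components
of $Z^0$ are $O(h+\tau^3)$. Hence $Z^0=O(\kappa_1)$. The powers of $\cA$
are bounded, so~\eqref{lip} and lemma~\ref{lem:gron} give
\begin{equation}\label{resolved}
Y^n-Y(t_n)=O(\kappa_1)\qquad\text{if }\tau\le\eps^2 .
\end{equation}
If $\tau>\eps^2$, then $\theta=1$ and we can use~\eqref{amp}. In all
cases,
\begin{equation}\label{fast}
\zeta^n-\zeta(t_n)=O(\kappa_1).
\end{equation}
Let $D=\gd\rho=\eps z$. Since $D^n=\eta z^n+O(\tau^3)$ and
$0\le\eta-\eps\le\tau$, we deduce
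\begin{equation}\label{errD}
D^n-D(t_n)=O(\kappa_0).
\end{equation}

\bigskip
\noindent{\it Step 3.}\\
We now isolate the part of the velocity through which the oscillation
acts on the streams, and estimate the error on its time integral. For
both the exact and the numerical solution, we set
\[
\bar u=Q[u],\qquad\cP u=u-\bar u,\qquad y=(r,\cP u),
\]
\[
q(y)=\cP u-Q[r\,\cP u],\qquad\cU=\bar u+Q[r\,\cP u].
\]
All these averages are taken with $\nu$. Then $u=q(y)+\cU$, the field
$\cU$ is a gradient independent of $w$, and $\cP$ annihilates all such
fields, in particular $E$. It follows from~\eqref{streams} that
$\dt y=O(1)$.

The identity $\cU=Q[ru]-Q(([r]-1)\bar u)$ gives
\[
\cU-U=-Q(\bar u\dv D)+O(h),\qquad
\cU^n-U^n=-Q(\bar u^n\dv D^n)+O(\tau^3).
\]
At time $t_n$, the difference of the two products is
\[
\bar u^n\dv(D^n-D)+(\bar u^n-\bar u)\dv D .
\]
The first term is $O(\kappa_0)$ by~\eqref{errD}. For the second one, note
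that $D=O(\eps\alpha)$ by~\eqref{amp}. This suffices if $\tau>\eps^2$. If
$\tau\le\eps^2$, the term is $O(\eps\kappa_1)$ by~\eqref{resolved}.
Therefore
\begin{equation}\label{errUU}
(\cU^n-U^n)-(\cU-U)(t_n)=O(\kappa_0).
\end{equation}

Let $\tilde\cU^n=\cU^n+se^n$, so that $\tu^n=q(y^n)+\tilde\cU^n$. By
\eqref{tD} and $\dt D=-U$,
\begin{align*}
\tau\sum_{m<n}\tilde\cU^m&=D^0-D^n+\tau\sum_{m<n}(\cU^m-U^m)+O(\tau),\\
\int_0^{t_n}\cU\,dt&=D(0)-D(t_n)+\int_0^{t_n}(\cU-U)\,dt .
\end{align*}
The function $\cU-U=p-q(y)$ has time derivative $O(1)$, so the last
integral equals its Riemann sum up to $O(\tau)$. With~\eqref{errD}
and~\eqref{errUU}, we obtain
\begin{equation}\label{Xi}
\Xi^n:=\tau\sum_{m<n}\tilde\cU^m-\int_0^{t_n}\cU\,dt=O(\kappa_0).
\end{equation}

\bigskip
\noindent{\it Step 4.}\\
The term $\cU\cdot\nabla\cU=\frac12\nabla|\cU|^2$ is annihilated by $\cP$.
For this reason the equation for $y$ is affine in $\cU$. With $q=q(y)$,
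let
\begin{align*}
F(y)&=-\bigl(\dv(rq),\ \cP(q\cdot\nabla q)\bigr),\\
\cL(y)\,\cU&=-\bigl(\dv(r\,\cU),\
\cP(q\cdot\nabla\cU+\cU\cdot\nabla q)\bigr).
\end{align*}
Then $\dt y=F(y)+\cL(y)\,\cU$. Since $\dt y=O(1)$, this gives
\[
y(t_{n+1})=y(t_n)+\tau F(y(t_n))
+\cL(y(t_n))\int_{t_n}^{t_{n+1}}\cU\,dt+O(\tau^2).
\]
In the same way, \eqref{tr} and~\eqref{tu} give
\[
y^{n+1}=y^n+\tau F(y^n)+\tau\cL(y^n)\,\tilde\cU^n+O(\tau^2).
\]
We subtract and sum, using $y^0-y(0)=O(h)$:
\begin{align*}
y^n-y(t_n)={}&\tau\sum_{m<n}\Bigl(F(y^m)-F(y(t_m))
+\bigl(\cL(y^m)-\cL(y(t_m))\bigr)\tilde\cU^m\Bigr)\\
&+\sum_{m<n}\cL(y(t_m))(\Xi^{m+1}-\Xi^m)+O(\tau+h).
\end{align*}
After a summation by parts, the second sum is $O(\kappa_0)$,
by~\eqref{Xi} and $\dt y=O(1)$. The terms of the first sum
satisfy~\eqref{lip}. Lemma~\ref{lem:gron} gives $y^n-y(t_n)=O(\kappa_0)$.
Since $p=q(y)+\cU-U$, estimates~\eqref{errUU} and~\eqref{fast} now imply
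\begin{equation}\label{errp}
p^n-p(t_n)=O(\kappa_0),\qquad u^n-u(t_n)=O(\kappa_1).
\end{equation}

\bigskip
\noindent{\it Step 5.}\\
It remains to return to the particles. By~\eqref{Xi}, step 4 and
$\dt y=O(1)$,
\[
\Theta^n:=\tau\sum_{m<n}\tu^m-\int_0^{t_n}u\,dt=O(\kappa_0).
\]
Fix a particle and let $\xi^n=X^n-X(t_n)$. Since $u$ and $\nabla u$ are
bounded,
\[
\xi^{n+1}-\xi^n=\tau\bigl(\tu^n(X^n)-\tu^n(X(t_n))\bigr)
+(\Theta^{n+1}-\Theta^n)(X(t_n))+O(\tau^2).
\]
We sum this relation, and sum the terms in $\Theta$ by parts. As
$|\Theta^m|+|\nabla\Theta^m|\le C\kappa_0$ and
$|X(t_m)-X(t_{m-1})|\le C\tau$, we get
\[
|\xi^n|\le C\kappa_0+C\tau\sum_{m<n}|\xi^m| .
\]
The discrete Gronwall inequality gives $|\xi^n|\le C\kappa_0$. Finally
$P^n=p^n(X^n)$ and $V^n=u^n(X^n)$, so~\eqref{errp} completes the proof of
theorem~\ref{theo:err}.

\subsection{Optimality of the uniform rate}
\label{sub:sharp}

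\begin{proposition}
Let $d=1$ and consider a single stream, with $r^\ini=1$,
$u^\ini=\sin x$ and $h=0$. There is $\gamma>0$ such that, if
$\eps=\gamma\sqrt\tau$, $\tau$ is small and~\eqref{CFL} holds, then
\[
\max_{t_n\le T}\ \max_{a\in\T_M}|X^n(a)-X(t_n,a)|\ge\gamma\sqrt\tau/10 .
\]
\end{proposition}
\begin{proof}
The exact solution is the cold plasma oscillation~\cite{Dawson}
\[
X(t,a)=a+\eps\sin(t/\eps)\sin a,\qquad E(t,X)=-(X-a)/\eps^2 .
\]
A Taylor expansion gives
\[
M^{-1}\sum_{a\in\T_M}\ex^{-iX(t_n,a)}
=-\frac\eps2\sin(t_n/\eps)+O(\eps^2).
\]
The same sum for $X^n$ is $\hat\rho^n_M(1)$, whose modulus is at most
$\eta N^n+C\tau^3$ by lemma~\ref{lem:alias}. The maximal error is
therefore at least
\[
\frac\eps2\sin^2(t_n/\eps)-\eta N^n-C(\eps^2+\tau^3)
\]
for each $n$. We average over $0\le n<n_T=\lfloor T/\tau\rfloor$ and let
$\tau\to0$. The average of $\sin^2(t_n/\eps)$ tends to $1/2$, since
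$|\sum_{n<n_T}\cos(2n\tau/\eps)|\le1/\sin(\tau/\eps)=o(n_T)$.
By~\eqref{energy}, the average of $N^n$ is at most $4B/(s^2n_T)$, which
tends to $4B\gamma^2/T$. Also $\eta/\eps\to1$. With $\gamma^2=T/(32B)$,
the error is at least $\eps(1/8-o(1))$.
\end{proof}

\section{Conclusion}

We have shown that a fully discrete implicit moment particle method for
the nonlinear Vlasov--Poisson system is stable and convergent uniformly
in the Debye length, under explicit conditions on the discretization that
do not involve this length. Large plasma oscillations and unstable
velocity profiles are allowed. The numerical dissipation gives the
stability, and it also limits the uniform order of convergence to $1/2$
for general data.

Our results are restricted to analytic data with bounded velocities, a
uniform ion background, a Fourier field solver and a time interval
determined by the size of the data. They do not cover grid-based shape
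functions, whose aliasing errors are not exponentially small. This case,
mobile ions and the Vlasov--Maxwell schemes of~\cite{DDD} are natural
next questions.

\appendix
\section{The exact solution: proof of proposition~\ref{prop:exact}}
\label{app}

We use the following theorem of Nishida~\cite{Nishida}. Let
$(\mathcal X_\sigma)_{0<\sigma<\sigma_0}$ be a scale of Banach spaces whose
norms are non-decreasing in $\sigma$. For all $\sigma'<\sigma$, let
$\cF(t,Z)$ be continuous from $[0,1]\times\{\nm{Z}_\sigma<1\}$ to
$\mathcal X_{\sigma'}$, with
\[
\nm{\cF(t,Z)-\cF(t,Z')}_{\sigma'}\le
\frac{L\nm{Z-Z'}_\sigma}{\sigma-\sigma'},\qquad
\nm{\cF(t,0)}_\sigma\le\frac L{\sigma_0-\sigma}.
\]
Then there is $\gamma>0$, depending only on $L$ and $\sigma_0$, such that
the problem $\dt Z=\cF(t,Z)$, $Z(0)=0$ has a unique solution which, for
every $\sigma$, is $C^1$ in $\mathcal X_\sigma$ with $\nm{Z}_\sigma<1$ for
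$t<\gamma(\sigma_0-\sigma)$.

We regard~\eqref{Yexact} as a system for independent real unknowns
$(r,p,z,U)$, where $z$ and $U$ are gradients independent of $w$, and we
use the norms $\nm{\cdot}_{\sigma,\ell}$. The initial values are
\[
r^\ini,\qquad p(0)=u^\ini-U(0),\qquad z(0)=\eps^{-1}\gd\rho^\ini,\qquad
U(0)=Q[r^\ini u^\ini]_\mu ,
\]
and they are bounded by~\eqref{hyp}. The function
$Z=\ex^{-t\cJ/\eps}Y-Y(0)$ must solve the problem above with
\[
\cF(t,Z)=\ex^{-t\cJ/\eps}H_\mu\bigl(\ex^{t\cJ/\eps}(Z+Y(0))\bigr).
\]
The rotations are uniformly bounded, and products and derivatives obey
the same rules in $\nm{\cdot}_{\sigma,\ell}$ as in $\nm{\cdot}_\sigma$, up
to constants. Hence the hypotheses hold with $L$ independent of $\eps$.
This gives a solution $Y$, bounded at radius $\sigma_0/2$, on an interval
$[0,T_0]$ independent of $\eps$.

The functions $r$ and $u=p+U$ satisfy the first two equations
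of~\eqref{streams} with $E=z/\eps$. To recover the third one, set
$\chi=[r]_\mu-1-\eps\dv z$ and $\psi=\dv([ru]_\mu-U)$. A direct
computation gives
\[
\dt\chi=-\psi,\qquad\dt\psi=\eps^{-1}\dv(\chi z),\qquad
\chi(0)=\psi(0)=0 .
\]
For fixed $\eps$, we apply the uniqueness part of the theorem to this
linear system on successive short intervals. An analytic function that
vanishes at one radius vanishes at every radius, so these intervals can
be taken of equal length. Thus $\chi=\psi=0$ on $[0,T_0]$, and $(r,u)$
solves~\eqref{streams}. Conversely, every analytic solution
of~\eqref{streams} solves~\eqref{Yexact}, and uniqueness follows by the
same argument.

\end{document}
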